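\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\mathbf e}
\newcommand{\F}{\boldsymbol F}
\newcommand{\ew}{\eta^{(w)}}
\newcommand{\emag}{\eta^{(m)}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}

\title{The Braided Structure of the Electric Symmetry of\\ Axion-Maxwell Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
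\maketitle

\begin{abstract}
The topological surfaces that generate the non-invertible electric 1-form symmetry of Axion-Maxwell theory form, with their junctions, a braided monoidal 2-category. Del Zotto, Dell'Acqua and Riedel G\aa rding computed its fusion interfaces at level $K=1$, and its $F$-symbols up to a multiplicity. We determine the whole 2-category at every level, including the braiding, pentagonator and hexagonators, and show that it is fixed uniquely by the mixed anomaly of Maxwell theory and the Witten effect. The $F$-symbols follow in closed form. Their multiplicity is one, and they contain a winding line that is absent from the earlier formula. At $K=1$, no choice of simple fusion interfaces removes this line for defects of even denominator. We also treat several axions and photons with even couplings, where the multiplicity can exceed one.
\end{abstract}

\tableofcontents

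\section{Introduction}

The symmetries of a quantum field theory are its topological defects \cite{GKSW}, and in many familiar theories some of these have no inverse (see \cite{SN,Shao} for reviews). The defects and their fusion rules are only the first layer of such a symmetry. Defects meet along topological junctions, networks of junctions can be rearranged, and the outcome of each rearrangement is preserved by symmetric renormalization group flows. This paper computes that higher structure for the electric 1-form symmetry of four-dimensional Axion-Maxwell theory.

\medskip

At level $K$ the invertible symmetries of the model form a higher group \cite{HNY,BC}. Choi, Lam and Shao \cite{CLS} and Yokokura \cite{Yok} found that the electric symmetry extends to non-invertible surfaces $\D_a$ with $a\in\Q/\Z$, and that two such surfaces emit a winding line $\ew$ where they intersect. Adapting the analysis of chiral symmetry in \cite{CDOW}, Del Zotto, Dell'Acqua and Riedel G\aa rding \cite{DDR} constructed fusion interfaces $\D_a\otimes\D_b\to\D_{a+b}$ at $K=1$. For the associated $F$-symbols they obtained
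\begin{equation}\label{eq:old}
 d_0\bigoplus_{q=0}^{J-1}\ew_{q/n},\qquad n=\lcm(N_a,N_b,N_c),\qquad J=\frac{n}{N_{a+b+c}},
\end{equation}
where $N_a$ is the denominator of $a$. The multiplicity $d_0$ was not evaluated in general, and a possible dependence on the tangential structure was set aside. Electric defects for several axions and photons were recently constructed in \cite{LM}.

\medskip

What is the complete answer? Surfaces in four dimensions form a braided monoidal 2-category. One must therefore give the defects, the interfaces and point junctions, the tensor product, the associator, the braiding, the pentagonator and two hexagonators. We find all of these, for every integer $K$ (Theorems~\ref{th:T}--\ref{th:coherence}). In particular, the $F$-symbols are (Theorem~\ref{th:F})
\begin{equation}\label{eq:new}
 \F_{a,b,c}=\ew_{\frac K2\tilde a\,\epsilon(b,c)}\otimes\bigoplus_{q=0}^{J-1}\ew_{q/n}.
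\end{equation}
Here $\tilde a\in\Q$ represents $a$, and $\epsilon(b,c)$ is the integer carried when $b$ and $c$ are added. Thus $d_0=1$, and there is an extra winding line. The line is not an artifact of our choices. At $K=1$ and for each even denominator, \eqref{eq:old} fails for some triple, whichever simple interfaces are used (Theorem~\ref{th:invariant}). The first case is $\F_{\frac12,\frac12,\frac12}=\ew_{1/4}$. For several axions and photons with even couplings, the multiplicity is an explicit lattice index and can exceed one (Theorem~\ref{th:multi}).

\medskip

Instead of working on the defect worldvolume, we unwrap the axion circle. The electric symmetry then becomes invertible, and the original theory is recovered by gauging the shift $\theta\to\theta+2\pi$. The method of describing defects after a discrete gauging is established \cite{Hei,BBST,BSW,BBFP,BGM}, and a related construction of Axion-Maxwell theory by gauging appears in \cite{ASY}. Our key step is to show that the shift can act on the unwrapped symmetry category in only one way. The derivation uses three standard physical inputs, listed in Section~\ref{sec:invertible}, and is algebraic from there on. We do not treat the codimension-one shift defects.

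\medskip

Sections~\ref{sec:genuine} and~\ref{sec:junctions} classify the surfaces and their junctions. Section~\ref{sec:fusion} derives the fusion rules, and Section~\ref{sec:assoc} the associators and their consequences. Section~\ref{sec:multi} treats several axions and photons. Appendix~\ref{app:lattice} rederives the action of the shift from a lattice path integral.

\paragraph{Conventions}
\begin{itemize}
\item Spacetime is spin. Defect labels are defined modulo $\Z$, and $\e(x)=e^{2\pi ix}$.
\item For $a\in\Q/\Z$, $N_a$ is the order of $Ka$.
\item We fix representatives $\tilde a\in\Q$ with $\tilde 0=0$. If $K$ and the order of $a$ are both odd, we choose the numerator of $\tilde a$ divisible by $4$.
\item The carry is $\epsilon(a,b)=\tilde a+\tilde b-\widetilde{a+b}\in\Z$. It is symmetric and obeys
\begin{equation}\label{eq:cocycle}
 \epsilon(a,b)+\epsilon(a+b,c)=\epsilon(b,c)+\epsilon(a,b+c).
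\end{equation}
Our choice of representatives ensures that
\begin{equation}\label{eq:even}
 K\lcm(N_a,N_b)\ \text{is even, or}\ \ 4\mid\epsilon(a,b).
\end{equation}
\item $\Pi$ is the transparent fermion line. For $k\in\Z$, $\Pi^k$ is the super line of parity $k$ with basis vector $\psi_k$, and $\psi_k\otimes\psi_{k'}=\psi_{k+k'}$.
\end{itemize}

\section{Genuine topological defects}\label{sec:genuine}

The action is
\begin{equation}
 S=\frac{f^2}{2}\int d\theta\wedge *d\theta+\frac1{2e^2}\int F\wedge *F-\frac{iK}{8\pi^2}\int\theta\,F\wedge F .
\end{equation}
The currents $j_w=d\theta/2\pi$ and $j_m=F/2\pi$ are closed. They define the winding lines $\ew_\kappa=\e(\kappa\oint j_w)$ and the magnetic surfaces $\emag_\mu=\e(\mu\oint j_m)$. The electric current $j_e=-i*F/e^2$ obeys $dj_e=Kj_w\wedge j_m$.

\subsection{Invertible defects}\label{sec:invertible}

Let $\theta$ take values in $\R$, and call the result the \emph{covering theory}. There the Page current $j_e-K\frac{\theta}{2\pi}j_m$ is gauge invariant and closed, so we have invertible surfaces
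\begin{equation}\label{eq:U}
 U_x=\e\Big(\oint\big[\tilde a\,(j_e-K\tfrac{\theta}{2\pi}j_m)-\mu\,j_m\big]\Big),
 \qquad x=(a,\mu)\in G=(\Q/\Z)^2 .
\end{equation}
We use the following facts.
\begin{itemize}
\item[(A)] \emph{Anomaly.} The only anomaly of the $U_x$ is the mixed anomaly of free Maxwell theory \cite{GKSW}, since in the covering theory $K$ can be switched off continuously. Concretely, the junction $U_x\otimes U_y\to U_{x+y}$ is the edge of an electric surface of integer angle $\epsilon(a_x,a_y)$, and it has that magnetic charge.
\item[(B)] \emph{Witten effect} \cite{Witten}. The shift $T:\theta\to\theta+2\pi$ is a symmetry. It fixes decoupled lines and, by \eqref{eq:U}, acts on labels as $T(a,\mu)=(a,\mu+Ka)$.
\item[(C)] \emph{Gauging.} A defect of the compact theory is a defect of the covering theory together with an identification with its image under $T$. The same holds for junctions.
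\end{itemize}

Let $\B$ be the 2-category of finite sums of the $U_x$. Its interfaces are the decoupled lines, so $\Hom(U_x,U_y)$ is the category of super vector spaces for $x=y$ and is zero otherwise. The tensor product adds labels. By (A), we may take all coherence data to be trivial except one hexagonator. This is the phase $\e(\xi)$ for passing $U_z$ across the junction of $U_x$ and $U_y$, with
\begin{equation}
 \xi(x,y|z)=\epsilon(a_x,a_y)\,\mu_z .
\end{equation}
The axioms of a braided monoidal 2-category require $\xi$ to be a symmetric 2-cocycle in $(x,y)$ and additive in $z$, which it is. It represents the mixed anomaly in $H^5(K(G,2),U(1))$.

\subsection{The action of the axion shift}

As a symmetry, $T$ is a braided autoequivalence of $\B$. It dresses the junction of $U_x$ and $U_y$ with a line $\Pi^{\beta(x,y)}$, where $\beta$ is a symmetric 2-cocycle modulo $2$. It also assigns a phase $\e(\omega(x,y,z))$ to the $F$-move and a phase $\e(r(x,y))$ to the exchange. These data obey the fermionic pentagon equation \cite{GW} and two hexagon equations:
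\begin{align}
 \delta\omega(x,y,z,z')&=\tfrac12\beta(x,y)\beta(z,z'),\label{eq:P}\\
 \omega(x,y,z)+\omega(y,z,x)-\omega(y,x,z)&=r(x,y)+r(x,z)-r(x,y+z),\label{eq:H1}\\
 \omega(x,y,z)+\omega(z,x,y)-\omega(x,z,y)&=r(x+y,z)-r(x,z)-r(y,z)\notag\\
 &\quad+\xi(Tx,Ty|Tz)-\xi(x,y|z).\label{eq:H2}
\end{align}
The last line says that $T$ preserves the anomaly. Its sign is an orientation convention, and the opposite choice reverses all winding angles below.

\begin{theorem}\label{th:T}
Up to equivalence, exactly one braided autoequivalence of $\B$ satisfies \textup{(B)}. Its data depend only on the electric labels:
\begin{equation}\label{eq:data}
 \beta(a,b)=K\epsilon(a,b),\qquad
 \omega(a,b,c)=\tfrac K2\,\tilde a\,\epsilon(b,c),\qquad
 r(a,b)=\tfrac K2\,\tilde a\,\tilde b .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Existence.} By \eqref{eq:cocycle},
\[
 \delta\omega(a,b,c,c')=\tfrac K2\big(\tilde b-\widetilde{a+b}+\tilde a\big)\epsilon(c,c')=\tfrac K2\epsilon(a,b)\epsilon(c,c').
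\]
This is \eqref{eq:P}, because $K\equiv K^2$ modulo $2$. Both sides of \eqref{eq:H1} equal $\frac K2\tilde a\,\epsilon(b,c)$. The left side of \eqref{eq:H2} is $\frac K2\tilde c\,\epsilon(a,b)$, and the right side is $-\frac K2\tilde c\,\epsilon(a,b)+K\tilde c\,\epsilon(a,b)$.

\emph{Uniqueness.} Two solutions differ by an autoequivalence that fixes all labels. Its data $(\beta_0,\omega_0,r_0)$ solve \eqref{eq:P}--\eqref{eq:H2} without the $\xi$ terms. These are the axioms of an ordinary braided category $\mathcal P$, whose objects are pairs $(x,V)$ with $V$ a super vector space and whose product is
\[
 (x,V)\otimes(y,W)=\big(x+y,\;V\otimes W\otimes\Pi^{\beta_0(x,y)}\big).
\]
The associator and braiding are $\omega_0$ and $r_0$, combined with Koszul signs. An equivalence between the autoequivalence and the identity is a choice of a simple object over each $x\in G$, with isomorphisms between products that trivialize the associator and the braiding.

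The simple objects of $\mathcal P$ form an abelian group $\hat G$, an extension of $G$ by $\Pi$. Their self-braiding is a quadratic form $Q:\hat G\to\R/\Z$ with $Q(\Pi)=\frac12$. Since $\Pi$ is transparent, the bilinear form $\langle y,y'\rangle=Q(y+y')-Q(y)-Q(y')$ descends to $G$. But $G$ is divisible and torsion, so $G\otimes G=0$ and the bilinear form vanishes. Hence $Q$ is additive, and $2Q(y)=\langle y,y\rangle=0$.

So $Q$ is a homomorphism onto $\frac12\Z/\Z$, and $\ker Q$ contains exactly one object over each $x\in G$. A braided category whose simple objects are invertible is determined up to equivalence by its quadratic form \cite{EM,JS}. The associator and braiding on $\ker Q$ can therefore be trivialized, as required.
\end{proof}

The last step is a variant of the known splitting of a transparent fermion from a pointed braided category \cite{DGNO}. Appendix~\ref{app:lattice} shows that the Lagrangian gives the representative \eqref{eq:data}, with fermion lines only on the junctions. We use this representative throughout.

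\subsection{Non-invertible and condensation defects}

Let $\E_K$ be the 2-category obtained from $\B$ by (C). It contains the surfaces of the compact theory that become finite sums of the $U_x$ on the cover. An equivalence in $\B$ is a permutation matrix of super lines, so $\E_K$ has a concrete description.

\begin{definition}\label{def:E}
A \emph{defect} of electric label $a$ is a finite set $S$ of universes with a permutation $\sigma$. Each $s\in S$ carries a magnetic label $\mu_s$ and a gluing line $\Pi^{\ell_s}$, and $\mu_{\sigma s}=\mu_s+Ka$.

An \emph{interface} $X\to X'$ is a matrix of finite-dimensional super Hilbert spaces $V_{us}$, with $s\in S$ and $u\in S'$. The fibre $V_{us}$ vanishes unless $u$ and $s$ have the same electric and magnetic labels. The interface comes with even unitary maps
\begin{equation}
 \tau:\Pi^{\ell'_u}\otimes V_{us}\longrightarrow V_{\sigma u,\sigma s}\otimes\Pi^{\ell_s}.
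\end{equation}
Interfaces compose by matrix multiplication. A \emph{point junction} between two interfaces is a matrix of even maps commuting with $\tau$.
\end{definition}

Physically, $\sigma$ and $\tau$ record what happens when the axion winds once. The line $\ew_\kappa$ is the interface from the trivial defect to itself with $\tau=\e(\kappa)$.

\begin{theorem}\label{th:objects}
The simple defects of $\E_K$ are $\D(a,\mu;n,\nu)$. Here $n$ is a positive multiple of $N_a$, $\mu\in\Q/\Z$ is defined modulo $Ka$, and $\nu\in\Z_2$. The defect has universes $k\in\Z_n$, with $\sigma k=k+1$, $\mu_k=\mu+kKa$ and $\sum_k\ell_k=\nu$.
\end{theorem}

\begin{proof}
A defect is the direct sum of the cycles of $\sigma$. On a cycle of length $n$, consistency of the magnetic labels requires $nKa=0$. An equivalence is a permutation matrix of super lines that intertwines $\sigma$. It preserves $n$ and the set of labels. If its entries have parities $\rho_s$, it changes $\ell_s$ by $\rho_{\sigma s}-\rho_s$ modulo $2$. The only invariant of $\ell$ under these changes is $\nu$.
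\end{proof}

The magnetic surface is $\emag_\mu=\D(0,-\mu;1,0)$, and $\D(0,0;n,0)$ is the condensation defect \cite{RSS} of the $\Z_n$ winding symmetry. The \emph{electric defect} is
\begin{equation}
 \D_a=\D(a,0;N_a,0),\qquad\text{with all }\ell_k=0 .
\end{equation}
To compare with \cite{CLS,DDR}, write $K\tilde a=p/N$ in lowest terms. The Lagrangian defect is
\begin{equation}
 \e\Big(\tilde a\oint j_e\Big)\int D\phi\,D\mathsf c\;
 \exp\frac{i}{2\pi}\oint\big(N\phi\,d\mathsf c+p\,\phi F+\mathsf c\wedge d\theta\big).
\end{equation}
The integral over $\mathsf c$ sets $\phi=-(\theta+2\pi k)/N$ with $k\in\Z_N$. Substituting gives $U_{(a,kKa)}$, and the shift of $\theta$ permutes these $N$ branches cyclically. This is $\D_a$.

\section{Topological junctions}\label{sec:junctions}

The support of an interface $X\to X'$ is a $\sigma$-invariant set of pairs $(u,s)$ with equal labels. For an orbit $O$ of such pairs, let $\nu_O=\sum_{(u,s)\in O}(\ell_s+\ell'_u)$ modulo $2$.

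\begin{proposition}\label{prop:interfaces}
Every interface is a direct sum of simple ones, each supported on a single orbit $O$.
\begin{itemize}
\item If $\nu_O=0$, a simple interface has one-dimensional fibres. It is classified by the parity of one fibre and by a phase, its \emph{holonomy}.
\item If $\nu_O=1$, it has fibres $\C^{1|1}$ and is classified by a phase.
\end{itemize}
The space of point junctions between two simple interfaces is $\C$ if they are isomorphic and zero otherwise.
\end{proposition}

\begin{proof}
On $O$, the maps $\tau$ identify all fibres with one fibre $V_0$, up to parity shifts. Going once around $O$ gives a unitary operator $H$ on $V_0$ of parity $\nu_O$. Point junctions are the even maps that intertwine $H$. If $H$ is even, diagonalize it. If it is odd, diagonalize $H^2$ on the even part of $V_0$.
\end{proof}

We need the holonomy only when $\ell'=0$ and $\ell=\beta$ is constant. Choose basis vectors $v_k$ of the fibres along $O$ and write $\tau v_k=t_k\,v_{k+1}\otimes\psi_\beta$. The holonomy is then $\prod_k t_k$, and the parities obey
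\begin{equation}\label{eq:parity}
 |v_k|=|v_0|+k\beta .
\end{equation}
Dressing the interface with $\ew_\kappa$ multiplies its holonomy by $\e(|O|\kappa)$.

The universes of $\D_a$ have distinct labels. Its simple lines are therefore $\Pi^\rho\otimes\ew_\kappa$, with $\rho\in\Z_2$ and $\kappa$ defined modulo $1/N_a$. Also $\emag_{Ka}\otimes\D_a\cong\D_a$. These two statements recover the known endings of winding lines and magnetic surfaces on $\D_a$ \cite{CLS,DDR}.

\section{Fusion interfaces}\label{sec:fusion}

Let $X$ and $Y$ have electric labels $a$ and $b$. The universes of $X\otimes Y$ are pairs $(s,s')$, on which $\sigma$ acts diagonally, and the labels add. By Theorem~\ref{th:T}, the gluing line is
\begin{equation}\label{eq:tensor}
 \Pi^{\ell_s}\otimes\Pi^{\ell'_{s'}}\otimes\Pi^{K\epsilon(a,b)} .
\end{equation}
Interfaces are tensored fibre by fibre, with a Koszul sign whenever two odd factors are exchanged.

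\begin{theorem}\label{th:fusion}
With $M=\gcd(n,n')$ and $L=\lcm(n,n')$, there is an equivalence
\begin{equation}
 \D(a,\mu;n,\nu)\otimes\D(b,\mu';n',\nu')\cong
 \bigoplus_{j=0}^{M-1}\D\Big(a+b,\ \mu+\mu'+jKb;\ L,\ \tfrac Ln\nu+\tfrac L{n'}\nu'+LK\epsilon(a,b)\Big).
\end{equation}
\end{theorem}

\begin{proof}
The set $\Z_n\times\Z_{n'}$ splits into $M$ orbits of length $L$, which pass through the points $(0,j)$. The magnetic label at $(0,j)$ is $\mu+\mu'+jKb$. Summing the parity of \eqref{eq:tensor} along an orbit gives the last entry.
\end{proof}

From now on $L=\lcm(N_a,N_b)$ and $M=\gcd(N_a,N_b)$. By \eqref{eq:even}, $LK\epsilon(a,b)$ is even, so
\begin{equation}\label{eq:DD}
 \D_a\otimes\D_b\cong\bigoplus_{j=0}^{M-1}\D(a+b,\,jKb;\,L,0).
\end{equation}
By Proposition~\ref{prop:interfaces}, a simple interface $\D_a\otimes\D_b\to\D_{a+b}$ has one-dimensional fibres. It is supported on one orbit in $\Z_{N_a}\times\Z_{N_b}$, and the target universe is determined by the labels. We write its holonomy as
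\begin{equation}\label{eq:hol}
 h(a,b)\,\e\big(L\,\gamma(a,b)\big),\qquad h(a,b)=(-1)^{K\binom L2\binom{\epsilon(a,b)}2},
\end{equation}
where $\gamma(a,b)$ is defined modulo $1/L$. The sign $h$ is a convenient normalization.

\begin{definition}
The \emph{minimal interface} $m_{a,b}$ is supported on the diagonal orbit $\{(k,k)\}$. Its fibre at $k=0$ is even, and $\gamma(a,b)=0$.
\end{definition}

\begin{remark}
At $K=1$ these are the interfaces of \cite{DDR}, up to the choice of $\gamma$ and dropping the decoupled coefficient. The $\Z_M$ point operator gauged there acts on $(k_1,k_2)$ as $\e((k_1-k_2)/M)$, so it projects onto the diagonal. Gauging their group of lines then identifies $k$ with $k+N_{a+b}$. For $b=-a$, \eqref{eq:DD} is the condensate found in \cite{CLS}.
\end{remark}

\begin{example}
At $K=1$,
\[
 \D_{3/8}\otimes\D_{1/8}\cong 2\bigoplus_{j=0}^{3}\D(\tfrac12,\tfrac j8;8,0).
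\]
Only the two summands with $j=0$ admit an interface to $\D_{1/2}$. They account for the two-vacuum coefficient found in \cite{DDR}.
\end{example}

\section{Associators}\label{sec:assoc}

\subsection{Coherence data}

\begin{theorem}\label{th:coherence}
$\E_K$ is a braided monoidal 2-category. Let $X,Y,Z$ have electric labels $a,b,c$, gluing parities $\ell,\ell',\ell''$ and magnetic labels $\mu,\mu',\mu''$.
\begin{enumerate}
\item The associator $\mathsf a:(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ is the natural bijection of universes, with $\tau=(-1)^{K\epsilon(a,b)\ell''}\,\e(\omega(a,b,c))$.
\item The braiding $\mathsf R:X\otimes Y\to Y\otimes X$ is the swap of universes, with $\tau=(-1)^{\ell\ell'}\,\e(r(a,b))$.
\item The pentagonator and the hexagonator for $(X|Y,Z)$ are identities. The hexagonator for $(X,Y|Z)$ is the point operator $\e(\epsilon(a,b)\mu'')$.
\end{enumerate}
\end{theorem}

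\begin{proof}
By (C), the structure maps are those of $\B$, with $\tau$ supplied by $T$. This gives the first two items, where the signs come from reordering the lines in \eqref{eq:tensor}.

We check that the point operators in the third item commute with $\tau$. Around the pentagon, the maps $\tau$ multiply to $\e(\delta\omega)$ times Koszul signs. The signs that involve a gluing line of one of the four defects cancel, because super vector spaces form a symmetric category. The remaining sign is $(-1)^{\beta(a,b)\beta(c,c')}$, from exchanging the two inner junctions. The product is $1$ by \eqref{eq:P}. The two sides of the first hexagon have the same $\tau$ by \eqref{eq:H1}. By \eqref{eq:H2}, those of the second differ by $\e(K\tilde c\,\epsilon(a,b))$. This is exactly the factor by which $\e(\epsilon(a,b)\mu'')$ changes under $\sigma$.

The axioms are equalities between point operators. They hold in $\B$, and a point operator of $\E_K$ is determined by its image in $\B$.
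\end{proof}

Since point operators are the top layer of the 2-category, there are no further associators.

\subsection{Noninvertible 1-form symmetry}

Choose a simple fusion interface for each pair of labels. The two ways to fuse three defects are
\begin{equation}
 m^+=m_{a+b,c}\circ(m_{a,b}\otimes 1),\qquad m^-=m_{a,b+c}\circ(1\otimes m_{b,c}).
\end{equation}
As in \cite{DDR}, the $F$-symbol is the line on $\D_{a+b+c}$ left by shrinking the bubble:
\begin{equation}
 \F_{a,b,c}=m^-\circ\mathsf a\circ\overline{m^+}.
\end{equation}
The bar denotes the adjoint interface. Set $n=\lcm(N_a,N_b,N_c)$ and $J=n/N_{a+b+c}$.

\begin{theorem}\label{th:F}
For the minimal interfaces,
\begin{equation}\label{eq:F}
 \F_{a,b,c}\cong\bigoplus_{q=0}^{J-1}\ew_{\omega(a,b,c)+q/n}.
\end{equation}
For arbitrary simple interfaces, $\F_{a,b,c}$ is either zero or, up to a factor of $\Pi$, given by \eqref{eq:F} with $\omega$ replaced by
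\begin{equation}\label{eq:chi}
 \chi(a,b,c)=\omega(a,b,c)+\gamma(b,c)+\gamma(a,b+c)-\gamma(a,b)-\gamma(a+b,c).
\end{equation}
\end{theorem}

The proof uses two lemmas. The first counts the orbits common to $m^+$ and $m^-$, and we state it in the generality needed in Section~\ref{sec:multi}. Let $\Lambda$ be the group of axion shifts and $\Lambda_a$ the subgroup fixing $U_{(a,0)}$. The universes of $\D_a$ then form $\Lambda/\Lambda_a$. For now $\Lambda=\Z$ and $\Lambda_a=N_a\Z$.

\begin{lemma}\label{lem:count}
For the minimal interfaces, the supports $P^\pm$ of $m^\pm$ are subgroups of $\Lambda/\Lambda_a\times\Lambda/\Lambda_b\times\Lambda/\Lambda_c$. The number of orbits in $P^+\cap P^-$ is
\begin{equation}\label{eq:d}
 d=\big[\,\Lambda_b\cap(\Lambda_{a+b}+\Lambda_c)\cap(\Lambda_a+\Lambda_{b+c})\;:\;(\Lambda_a\cap\Lambda_b)+(\Lambda_b\cap\Lambda_c)\,\big].
\end{equation}
If $\Lambda=\Z$, then $d=1$.
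\end{lemma}

\begin{proof}
$P^+$ consists of the classes of $(k,k,k')$ with $k-k'\in\Lambda_{a+b}+\Lambda_c$. Similarly, $P^-$ consists of the classes of $(k,k',k')$ with $k-k'\in\Lambda_a+\Lambda_{b+c}$. Both are subgroups.

Every orbit in the intersection contains a point with middle entry $0$. Such a point has the form $(k,0,k')$ with $k,k'\in\Lambda_b$, where $k$ is defined modulo $\Lambda_a\cap\Lambda_b$ and $k'$ modulo $\Lambda_b\cap\Lambda_c$. It lies in both supports exactly when $k-k'$ lies in both sums above. The residual action of $\Lambda_b$ shifts $k$ and $k'$ together. The orbits are thus labelled by $k-k'$, which gives \eqref{eq:d}.

For $\Lambda=\Z$, the larger and smaller groups in \eqref{eq:d} are generated by
\[
 g_1=\lcm\big(N_b,\gcd(N_{a+b},N_c),\gcd(N_a,N_{b+c})\big),\qquad
 g_2=\lcm\big(N_b,\gcd(N_a,N_c)\big).
\]
We have $g_1\mid g_2$. For the converse, let $v$ be the valuation at any prime. If $v(N_b)\ge\min(v(N_a),v(N_c))$, then $v(g_2)=v(N_b)\le v(g_1)$. Otherwise $v(N_b)<v(N_a)$, which forces $v(N_{a+b})=v(N_a)$. Then $v(g_1)\ge\min(v(N_a),v(N_c))=v(g_2)$.
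\end{proof}

The second lemma controls the fermionic signs. Let $E$ be the common value of the two sides of \eqref{eq:cocycle}.

\begin{lemma}\label{lem:signs}
On every orbit of its support, $m^+$ has holonomy
\[
 (-1)^{K\binom n2\binom E2}\;\e\big(n\gamma(a,b)+n\gamma(a+b,c)\big).
\]
The same holds for $m^-$, with $\gamma(b,c)$ and $\gamma(a,b+c)$.
\end{lemma}

\begin{proof}
Each orbit has length $n$. Put $\epsilon_1=\epsilon(a,b)$ and $\epsilon_2=\epsilon(a+b,c)$. The orbit covers that of $m_{a,b}$ exactly $n/L$ times, and
\[
 h(a,b)^{n/L}=(-1)^{K\binom n2\binom{\epsilon_1}2}.
\]
Indeed, by \eqref{eq:even} there are three cases. If $K$ is even or $4\mid\epsilon_1$, both sides are $1$. If $L$ is even, then $\binom n2\equiv\frac n2\equiv\frac nL\binom L2$ modulo $2$. The same identity holds for $h(a+b,c)$, with $\epsilon_2$.

In addition, at step $k$ the line $\Pi^{K\epsilon_2}$ must pass the fibre of $m_{a,b}$. This gives $(-1)^{K\epsilon_2|v_k|}$. By \eqref{eq:parity}, and since $nK\epsilon_2$ is even, the product over $k$ is $(-1)^{K\binom n2\epsilon_1\epsilon_2}$. The claim follows from
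\[
 \binom{\epsilon_1}2+\binom{\epsilon_2}2+\epsilon_1\epsilon_2=\binom E2 .
\]
The computation for $m^-$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:F}]
By adjunction, the multiplicity of $\Pi^\rho\otimes\ew_\kappa$ in $\F_{a,b,c}$ is
\[
 \dim\Hom\big(\Pi^\rho\otimes\ew_\kappa\otimes m^+,\ m^-\circ\mathsf a\big).
\]
Both interfaces have one-dimensional fibres, because the intermediate universes are fixed by the labels. By Proposition~\ref{prop:interfaces}, the multiplicity is the number of common orbits on which their parities and holonomies agree.

Any two points in the support of $m^\pm$ differ by an element of $P^\pm$. By Lemma~\ref{lem:count} there is at most one common orbit. If there is none, the $F$-symbol vanishes. For minimal interfaces there is one, the diagonal.

On the common orbit, the parities agree for exactly one $\rho$, which is $0$ for minimal interfaces. The associator multiplies the holonomy of $m^-$ by $\e(n\omega)$, and the signs in Lemma~\ref{lem:signs} cancel between the two sides. The holonomies therefore agree exactly when $n\kappa\equiv n\chi$ modulo $1$. Modulo $1/N_{a+b+c}$, the solutions are $\kappa=\chi+q/n$ with $0\le q<J$.
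\end{proof}

The same argument gives the bubble of the braiding. The minimal interfaces $m_{a,b}$ and $m_{b,a}$ have the same support and holonomy, and $\mathsf R$ contributes $\e(Lr(a,b))$. Hence
\begin{equation}\label{eq:R}
 m_{b,a}\circ\mathsf R\circ\overline{m_{a,b}}\cong\bigoplus_{q=0}^{L/N_{a+b}-1}\ew_{\frac K2\tilde a\tilde b+q/L}.
\end{equation}

\subsection{Constraints and dualities}

Since $nK\tilde a$ is an integer, $\e(n\omega)$ is a sign. When it is $-1$, every line in \eqref{eq:F} is displaced by half a step relative to \eqref{eq:old}. The trivial line then does not occur, so there is no point junction between the two fusion channels unless a winding line is attached to it. The sign for an individual triple can be changed by $\gamma$, but the following product cannot.

\begin{theorem}\label{th:invariant}
Let $a$ have order $o$. Choose any simple fusion interfaces for which $\F_{a,ja,a}\neq0$ for all $j\in\Z_o$. Then
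\begin{equation}\label{eq:inv}
 \prod_{j\in\Z_o}\e\big(N_a\,\chi(a,ja,a)\big)=
 \begin{cases}
 -1&\text{if $o$ is even and $K/\gcd(K,o)$ is odd,}\\
 +1&\text{otherwise.}
 \end{cases}
\end{equation}
In particular, if $K=1$ and $o$ is even, no choice of simple interfaces puts all the $\F_{a,ja,a}$ in the form \eqref{eq:old} with $d_0\ge1$.
\end{theorem}

\begin{proof}
All these triples have $n=N_a$. The $\gamma$ terms of \eqref{eq:chi} are
\[
 \gamma(ja,a)-\gamma((j+1)a,a)+\gamma(a,(j+1)a)-\gamma(a,ja),
\]
and they cancel in the sum over $j$. Write $\tilde a=s/o$ and $g=\gcd(K,o)$, so that $N_a=o/g$. Since $\sum_j\epsilon(ja,a)=s$, the product is
\[
 \e\big(\tfrac12N_aK\tilde a\,s\big)=(-1)^{s^2K/g}.
\]
If $o$ is even, then $s$ is odd. If $o$ is odd, then either $K/g$ is even or, by our conventions, $4\mid s$. This proves \eqref{eq:inv}. Finally, \eqref{eq:old} with $d_0\geq 1$ would make every factor equal to $1$.
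\end{proof}

\begin{remark}
If labels are kept in $\Q$ and never reduced, then $\epsilon=0$ and \eqref{eq:old} holds with $d_0=1$. The extra line arises when labels that differ by an integer are identified. It is carried by the electric factor of the defect, so it is not seen by the worldvolume TQFT alone. On the invertible subgroup $\Z_K$, where $N_a=1$, it is the associator contained in the known higher-group term $\frac K2B_e\wedge B_e$ \cite{HNY,BC}.
\end{remark}

A rotational identity $\F_{a,b,c}=\F_{b+c,-b,a+b}$ was proposed in \cite{DDR}, with the caveat that framing effects might spoil it. For one fixed family of simple interfaces, with $m_{0,a}$ and $m_{a,0}$ trivial, the identity fails. At $K=1$, \eqref{eq:chi} gives
\begin{equation}\label{eq:half}
 \F_{\frac12,\frac12,\frac12}=\ew_{1/4},\qquad \F_{0,\frac12,0}=1
\end{equation}
for every simple $m_{\frac12,\frac12}$. These are inequivalent lines on $\D_{1/2}$.

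\subsection{Detecting the $F$-symbol}

Let the $F$-symbol link an axion string of winding $w$, with $N_{a+b+c}\mid w$. By \eqref{eq:F} it acts as
\begin{equation}\label{eq:string}
 \sum_{q=0}^{J-1}\e\big(w\omega+wq/n\big)=
 \begin{cases}
 J\,(-1)^{wK\tilde a\,\epsilon(b,c)}& n\mid w,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
For $K=1$, the line $\F_{\frac12,\frac12,\frac12}$ thus acts as $-1$ on a string of winding $2$, whereas \eqref{eq:old} gives a positive number.

Two known results provide checks, and neither was used in the derivation.
\begin{itemize}
\item \textbf{Anomaly inflow.} Reducing on a circle with axion winding $w$ produces a Chern--Simons term of level $wK$, which supplies the inflow onto the string \cite{CH}. A wrapped electric surface becomes a line of charge $wK\tilde a$. The $F$-symbols of these abelian anyons are $e^{i\pi wK\tilde a\,\epsilon(b,c)}$ \cite{MS}, which is the sign in \eqref{eq:string}. For $K=1$, $w=2$ and $a=\frac12$ the line is the semion, whose $F$-symbol is $-1$.
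\item \textbf{Intersections.} By Theorem~\ref{th:coherence}, the double braiding of $\D_a$ and $\D_b$ is $\ew_{K\tilde a\tilde b}$. Up to the orientation of the line, this is the winding defect emitted at a transverse intersection \cite{CLS,Yok}.
\end{itemize}

\subsection{Example}

Take $K=1$ and the representatives $0,\frac14,\frac12,\frac34$. For the triple worked out in \cite{DDR}, the carry $\epsilon(\frac14,\frac12)$ vanishes, and
\[
 \F_{\frac14,\frac14,\frac12}=\bigoplus_{q=0}^3\ew_{q/4},
\]
in agreement with that paper. The four triples in Theorem~\ref{th:invariant} give
\[
 \F_{\frac14,0,\frac14}=1\oplus\ew_{1/4},\qquad
 \F_{\frac14,\frac14,\frac14}=1,\qquad
 \F_{\frac14,\frac12,\frac14}=\bigoplus_{q=0}^3\ew_{q/4},\qquad
 \F_{\frac14,\frac34,\frac14}=\ew_{1/8}.
\]
Redefining the interfaces can move the displacement by $\frac18$ among these four lines, but cannot remove it.

\section{Several axions and photons}\label{sec:multi}

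Consider the coupling $\frac{i}{8\pi^2}K_{iIJ}\,\theta^iF^I\wedge F^J$, with $n_A$ axions and $n_V$ photons. We assume that each integer symmetric matrix $K_i$ has even diagonal, so that no fermion lines arise. For $\lambda\in\Lambda=\Z^{n_A}$ put $K_\lambda=\lambda^iK_i$. Choose integer matrices $k_\lambda$, linear in $\lambda$, with $k_\lambda+k_\lambda^{T}=K_\lambda$. The labels $a$ and $\mu$ now lie in $(\Q/\Z)^{n_V}$, and $\xi=\epsilon\cdot\mu$.

The shift $T_\lambda$ sends $(a,\mu)$ to $(a,\mu+K_\lambda a)$, and its data are
\begin{equation}\label{eq:multidata}
 \beta=0,\qquad
 \omega_\lambda(a,b,c)=\tilde a\cdot k_\lambda\,\epsilon(b,c),\qquad
 r_\lambda(a,b)=\tilde a\cdot k_\lambda\,\tilde b .
\end{equation}
Indeed, $\delta\omega_\lambda=\epsilon\cdot k_\lambda\epsilon$ is an integer. Both sides of \eqref{eq:H1} equal $\tilde a\cdot k_\lambda\epsilon(b,c)$, and both sides of \eqref{eq:H2} equal $\tilde c\cdot k_\lambda\epsilon(a,b)$. The uniqueness proof of Theorem~\ref{th:T} applies to each $T_\lambda$ without change. The data are additive in $\lambda$, so they define a strict action of $\Lambda$. This is the action given by the path integral of Appendix~\ref{app:lattice}.

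Let $\Lambda_a=\{\lambda:K_\lambda a=0\}$. The minimal defect $\D_a$ has universes $\Lambda/\Lambda_a$, with labels $(a,K_\lambda a)$. Interfaces between products of such defects are $\Lambda$-equivariant vector bundles on the pairs of universes with equal labels. On one orbit, such a bundle is a representation of the stabilizer. The minimal interface is the trivial line bundle on the diagonal orbit.

\begin{theorem}\label{th:multi}
For the minimal interfaces,
\begin{equation}
 \F_{a,b,c}\cong d\,\bigoplus_{\kappa}\ew_\kappa ,
\end{equation}
with $d$ given by \eqref{eq:d}. The sum runs over the characters $\kappa$ of $\Lambda_{a+b+c}$ that restrict to $\lambda\mapsto\omega_\lambda(a,b,c)$ on $\Lambda_a\cap\Lambda_b\cap\Lambda_c$.
\end{theorem}

\begin{proof}
The simple lines on $\D_{a+b+c}$ are the characters of $\Lambda_{a+b+c}$. The multiplicity of $\ew_\kappa$ is $\dim\Hom(\ew_\kappa\otimes m^+,m^-\circ\mathsf a)$. By Lemma~\ref{lem:count} there are $d$ common orbits, and each has stabilizer $\Lambda_a\cap\Lambda_b\cap\Lambda_c$. The stabilizer acts by $\kappa$ on the first bundle and by $\omega_\lambda(a,b,c)$ on the second. Each orbit contributes $1$ if these characters agree and $0$ otherwise.
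\end{proof}

\begin{example}
Take two axions and three photons, coupled through $\frac{i}{4\pi^2}F^0\wedge(\theta^1F^1+\theta^2F^2)$. Let
\[
 a=(0,\tfrac13,0),\qquad b=(0,0,\tfrac13),\qquad c=(0,-\tfrac13,\tfrac13).
\]
Modulo $3\Lambda$, the groups $\Lambda_a$, $\Lambda_b$, $\Lambda_c$ and $\Lambda_{a+b}=\Lambda_{b+c}$ are the four distinct lines of $\Z_3^2$. Both sums in the larger group of \eqref{eq:d} are therefore $\Lambda$, and $d=[\Lambda_b:3\Lambda]=3$. By Lemma~\ref{lem:count}, a multiplicity above one cannot occur with a single axion.
\end{example}

\appendix
\section{The axion shift on the lattice}\label{app:lattice}

We obtain \eqref{eq:data} directly from a modified Villain path integral \cite{SG,GLSS}. A related analysis of the $\theta$-shift in lattice Maxwell theory is given in \cite{AKT}.

Take a closed triangulated spin 4-manifold with a branching structure. The fields of the covering theory are a real 0-cochain $\vartheta=\theta/2\pi$, a real 1-cochain $\mathsf A$ and an integer 2-cochain $\mathsf n$. A network of surfaces $U_x$ is described by two backgrounds. The electric one is a real 2-cochain $B$ with $\delta B$ integer, which measures the carries. The magnetic one is an $\R/\Z$-valued 2-cocycle $C$. We impose $\delta\mathsf n=\delta B$, so that $\mathsf f=\delta\mathsf A+\mathsf n-B$ is closed. The weight is
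\begin{equation}
 e^{-S_{\rm kin}[\delta\vartheta,\mathsf f]}\;
 \e\Big(\int\tfrac K2\,\vartheta\cup\mathsf f\cup\mathsf f-\mathsf n\cup C\Big).
\end{equation}
Under $C\to C+\delta\zeta$ it changes by $\e(\int\delta B\cup\zeta)$, which is the anomaly (A).

The shift $\vartheta\to\vartheta+1$ multiplies the weight by $\e(\frac K2\int g\cup g)$, where $g=\mathsf n-B$ is cohomologous to $\mathsf f$. Steenrod's identity \cite{Steenrod} for the closed cochain $g$ reads
\[
 \delta(g\cup_1B)=B\cup g-g\cup B+g\cup_1\delta B .
\]
Using it in $g\cup g=\mathsf n\cup g-B\cup g$ gives
\begin{equation}\label{eq:shift}
 \int g\cup g=\int(\mathsf n\cup\mathsf n+\mathsf n\cup_1\delta\mathsf n)
 -2\int\mathsf n\cup B+\int(B\cup B-B\cup_1\delta B).
\end{equation}
The three terms have the following meaning.
\begin{itemize}
\item The first contributes a sign. On a spin manifold it depends only on $K\delta B$ modulo $2$, and it is the amplitude of a transparent fermion line on the dual cycle \cite{GK}. So $\beta=K\epsilon$, and no fermion line is attached away from the junctions.
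\item The second replaces $C$ by $C+KB$. This is the Witten effect (B).
\item The third depends only on the network. An $F$-move is a 4-simplex on which $B$ vanishes on the face $(0123)$, with $B_{014}=\tilde a$, $B_{124}=\tilde b$, $B_{234}=\tilde c$, and the representatives of the partial sums on the other triangles. There $B\cup B=0$, while
\[
 (B\cup_1\delta B)_{01234}=B_{034}(\delta B)_{0123}+B_{014}(\delta B)_{1234}=\tilde a\,\epsilon(b,c).
\]
Up to the orientation of the simplex, the phase is $\e(\omega(a,b,c))$. At a transverse intersection, $\int B\cup B=2\tilde a\tilde b$, which is the double braiding $2r(a,b)$ after multiplying by $\frac K2$.
\end{itemize}

For several fields with even couplings, replace $\frac K2$ by the matrix $k_\lambda$. The first term of \eqref{eq:shift} then contributes an integer, and the second shifts $C$ by $K_\lambda B$. The third gives \eqref{eq:multidata}. Every term is linear in $\lambda$.

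\end{document}
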